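\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\V{\bigvee}
\newcommand\RR{\mathbb R}
\newcommand\opens{\mathcal O}
\newcommand\spp{\varsigma}
\newcommand\eps{\varepsilon}
\newcommand\act{\mathfrak a}
\newcommand\bct{\mathfrak b}
\newcommand\id{\mathrm{id}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Loc{\mathbf{Loc}}
\newcommand\hmb{\mathbf{HMB}}
\newcommand\inner[2]{\langle #1,#2\rangle}
\newcommand\pl{\prec_\ell}
\newcommand\pr{\prec_r}

\begin{document}

\title{Sheaves on open groupoids as modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The equivariant sheaves on an arbitrary open localic groupoid $G$ are shown to be exactly the Hilbert modules with a Hilbert basis over its quantale $\opens(G)$, which in general has no unit. This was known for locales and for \'etale groupoids, and, with an auxiliary quantale, for groupoids that have an \'etale cover. We also give a characterization without bases, in the style of Swan's theorem. The main tool is a description of all the actions of $G$ as firm modules. It further implies that two open groupoids are Morita equivalent if and only if their quantales have equivalent categories of firm modules.
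\end{abstract}

\section{Introduction}

Resende and Rodrigues \cite{RR} proved that a module over a locale $B$ comes from a local homeomorphism into $B$ precisely when it has an inner product with a Hilbert basis. Resende \cite{GSQS} extended this to the equivariant sheaves on an \'etale groupoid $G$, with the quantale $\opens(G)$ in the role of $B$. The natural level of generality is that of open groupoids: these are still determined by their quantales \cite{PR}, and they present all the Grothendieck toposes \cite{JT}. But $\opens(G)$ has a unit only when $G$ is \'etale, and the existing proofs depend on local bisections, of which an open groupoid may have too few. The furthest extension known to us is that of Quijano and Resende \cite{QR}, who assume that $G$ is suitably covered by an \'etale groupoid $\widehat G$ and work with modules over $\opens(\widehat G)$. For general open groupoids Quijano \cite{Quijano} has treated principal bundles, while pointing out that actions and sheaves lack a description by modules. Here we give such a description, for every open groupoid and in terms of $\opens(G)$ alone.

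\subsection*{\sc Overview}

Write $Q=\opens(G)$. In \S\ref{sec:actions} the missing unit is replaced by \emph{firmness}, the condition $Q\otimes_Q X\cong X$. The actions of $G$ on locales turn out to be the firm $Q$-modules that are locales and satisfy one equation (Theorem \ref{thm:actions}). The idea is borrowed from algebra, where the comodules of a coseparable coring are the firm modules of an associated non-unital ring \cite{BKW,BGT}.

The main result, Theorem \ref{thm:main}, is in \S\ref{sec:hilbert}. It says that a $Q$-module comes from a $G$-sheaf if and only if it has an inner product with a Hilbert basis, and that this inner product is unique. It also gives an equivalent condition that mentions no basis: the module is firm and projective, and it has a self-dual supported inner product. It was observed in \cite{RR} that projectivity alone does not yield an analogue of Swan's theorem, even over a locale, and this condition supplies what is missing.

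In \S\ref{sec:adjoint} we add the morphisms, so that the topos $BG$ of $G$-sheaves is recovered as the category of $Q$-valued sets. Heymans and Stubbe \cite{HS1,HS2} have already represented every Grothendieck topos by sheaves on a suitable unital quantale. What is new here is that the quantale of any open groupoid presenting the topos will serve.

Finally, \S\ref{sec:morita} is about Morita equivalence, which was left aside in \cite{QR,Quijano}. For \'etale groupoids it is described in \cite{QR2} by bimodules that are assumed to be locales and sheaves, and that theory is presented there as different from the general Morita theories of quantales. We prove that an invertible bimodule between quantales of open groupoids is automatically a locale, and in fact a biprincipal bi-action. So Morita equivalence of open groupoids is just equivalence of their categories of firm modules (Theorem \ref{thm:morita}). To our knowledge this is new even in the \'etale case.

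\subsection*{\sc Notation and terminology}

A locale and its frame are denoted by the same letter. Modules and tensor products are taken in the category of sup-lattices. Modules over a locale are unital, whereas for modules over a quantale only associativity is assumed. A \emph{bimorphism} is a function of two variables that preserves joins in each. Equations between maps of locales are sometimes written with generalized points.

We use the following standard facts \cite{JT}, \cite[\S C3.1]{Elephant}. The pullback of two locales $X$ and $Y$ over $B$ is $X\otimes_B Y$. Open maps and open surjections are stable under pullback, and the pullback square satisfies the Beck--Chevalley condition. In particular $(f\times\id)_!=f_!\otimes\id$ for an open map $f$ over $B$. An open surjection is the coequalizer of its kernel pair. An open map is determined by its direct image.

Throughout, $G$ is an open localic groupoid with structure maps $d,r:G_1\to G_0$, $u:G_0\to G_1$, $i:G_1\to G_1$ and $m:G_1\times_{G_0}G_1\to G_1$. The product $gh$ is defined when $r(g)=d(h)$, and the maps $d$, $r$ and $m$ are open surjections.

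\section{Groupoid actions as modules}\label{sec:actions}

\subsection*{\sc Groupoid quantales}

The involutive quantale $Q=\opens(G)$ is the frame of $G_1$, with $ac=m_!(a\otimes c)$ and $a^*=i_!(a)$ \cite{AIM,PR}. Let $B$ be the frame of $G_0$, and put
\[
b\cdot a=d^*(b)\wedge a\;,\qquad a\cdot b=a\wedge r^*(b)\;,\qquad \eps=u^*:Q\to B\;.
\]
Since $m^*$ is right adjoint to $m_!$, we have $m^*(a)=\V_{a_1a_2\le a}a_1\otimes a_2$. The groupoid axioms give the following identities (cf.\ \cite{PR}), for $a,c\in Q$ and $b\in B$:
\begin{gather}
(b\cdot a)c=b\cdot(ac)\;,\quad (a\cdot b)c=a(b\cdot c)\;,\quad a(c\cdot b)=(ac)\cdot b\;,\label{q1}\\
(b\cdot a)^*=a^*\cdot b\;,\quad \eps(a^*)=\eps(a)\;,\quad \eps(b\cdot a)=b\wedge\eps(a)\;,\quad a1=d_!(a)\cdot 1\;,\label{q2}\\
a=\V_{a_1a_2\le a}a_1a_2=\V_{a_1a_2\le a}\eps(a_1)\cdot a_2=\V_{a_1a_2\le a}a_1\cdot\eps(a_2)\;,\label{q3}\\
\eps(c)\cdot 1=\V_{aa^*\le c}a\;,\qquad 1\cdot\eps(c)=\V_{a^*a\le c}a\;,\label{q4}\\
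\eps(c)=\V_{aa\le c}\eps(a)\;.\label{q5}
\end{gather}
Here (\ref{q3}) expresses the surjectivity of $m$ and the unit laws. From $u\circ d=m\circ\langle\id,i\rangle$ we get $\eps(c)\cdot1=\V_{a_1a_2\le c}a_1\wedge a_2^*$, which gives (\ref{q4}). Likewise $u=m\circ\langle u,u\rangle$ gives $\eps(c)=\V_{a_1a_2\le c}\eps(a_1\wedge a_2)$, and hence (\ref{q5}).

\subsection*{\sc Firm modules}

\begin{definition}
A $Q$-module $X$ is \emph{firm} if the action $Q\otimes_QX\to X$ is an isomorphism. In other words, every bimorphism $\beta:Q\times X\to L$ satisfying $\beta(ac,x)=\beta(a,cx)$ has the form $\beta(a,x)=f(ax)$ for a unique join-preserving $f:X\to L$.
\end{definition}

In a firm module every element is a join of products $ax$. If $Q$ has a unit, the firm modules are the unital ones.

A \emph{$G$-locale} is a map $p:X\to G_0$ with an associative and unital action $\act:G_1\times_{G_0}X\to X$ such that $p(gx)=d(g)$. The $G$-locales and equivariant maps form the category $G$-$\Loc$. As $\act$ is a pullback of $d$, it is an open surjection, and $ax=\act_!(a\otimes x)$ makes $X$ a $Q$-module \cite{GSQS}. Writing $b\cdot x=p^*(b)\wedge x$, we have $(a\cdot b)x=a(b\cdot x)$ and, by Frobenius reciprocity, $(b\cdot a)x=b\cdot(ax)$.

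\begin{lemma}\label{lem:frob}
The module of a $G$-locale $X$ is firm, and
\begin{equation}\label{frob}
\act^*(ax)=\V_{a_1a_2\le a}a_1\otimes a_2x=\V_{cy\le x}ac\otimes y\;.
\end{equation}
In particular $Q$ is a firm module over itself.
\end{lemma}

\begin{proof}
The associativity square $\act\circ(m\times\id)=\act\circ(\id\times\act)$ is a pullback, because an equation $kx=gy$ comes from exactly one triple, namely $(g,g^{-1}k,x)$. The two Beck--Chevalley conditions of this square are
\[
\act^*\act_!=(\id\otimes\act_!)(m^*\otimes\id)=(m_!\otimes\id)(\id\otimes\act^*)\;,
\]
and this is (\ref{frob}).

Since $\act$ is surjective, the products $cy$ generate $X$ under joins. In $Q\otimes_QX$ we have $(a\cdot b)\otimes cy=a(b\cdot c)\otimes y=a\otimes b\cdot(cy)$, so $Q\otimes_QX$ is a quotient of $Q\otimes_BX$. Let $\sigma:X\to Q\otimes_QX$ be $\act^*$ followed by this quotient. By (\ref{frob}) and (\ref{q3}),
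\[
\sigma(ax)=\V_{a_1a_2\le a}a_1a_2\otimes x=a\otimes x\;.
\]
Thus $\sigma$ is inverse to the action.
\end{proof}

In the opposite direction, a firm module already carries most of the structure of an action.

\begin{lemma}\label{lem:firm}
Let $X$ be a firm $Q$-module.
\begin{enumerate}
\item There is a unique $B$-module structure on $X$ with $b\cdot(ax)=(b\cdot a)x$. It satisfies $(a\cdot b)x=a(b\cdot x)$, so the action induces $\alpha:Q\otimes_BX\to X$.
\item The right adjoint $\delta(x)=\V_{ay\le x}a\otimes y$ of $\alpha$ preserves joins, and $\delta(ax)=\V_{a_1a_2\le a}a_1\otimes a_2x$.
\item The map $\delta$ is $B$-linear, $(m^*\otimes\id)\delta=(\id\otimes\delta)\delta$, and $(\eps\otimes\id)\delta=\id$. Consequently
\begin{equation}\label{counit}
x=\V_{ay\le x}\eps(a)\cdot y\qquad\text{and}\qquad \eps(a)\cdot x\le ax\;.
\end{equation}
\item Any homomorphism $h:X\to Y$ of firm $Q$-modules is $B$-linear and satisfies $\delta h=(\id\otimes h)\delta$. If $Y=Q$ then
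\begin{equation}\label{recover}
h(x)=\V_{az\le x}a\cdot\eps(h(z))\;.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
1. Apply firmness to $(a,x)\mapsto(b\cdot a)x$. The module laws and the stated identity follow from (\ref{q1}) on products, and these generate $X$.

2. Let $\rho_x:Q\to X$ be the $B$-linear map $c\mapsto cx$, and consider the bimorphism
\[
\beta(a,x)=(\id\otimes\rho_x)m^*(a)=\V_{a_1a_2\le a}a_1\otimes a_2x\;.
\]
By (\ref{frob}) for the action of $G$ on $G_1$ we have $m^*(ac)=(\id\otimes\rho_c)m^*(a)$, whence $\beta(ac,x)=\beta(a,cx)$. So there is a join-preserving $\delta':X\to Q\otimes_BX$ with $\delta'(ax)=\beta(a,x)$. Now $\alpha\delta'(ax)=ax$ by (\ref{q3}), and $\delta'\alpha(a\otimes cx)=\beta(ac,x)\ge a\otimes cx$. Hence $\alpha\delta'=\id$ and $\delta'\alpha\ge\id$, which shows that $\delta'=\delta$.

3. We have just seen that $\delta\rho_x=(\id\otimes\rho_x)m^*$. Therefore on a product $ax$ the three assertions follow from the corresponding properties of $m^*$, which express $d\circ m=d\circ\pi_1$, the associativity of $m$, and a unit law. The first formula of (\ref{counit}) is $(\eps\otimes\id)\delta=\id$ written out, and the second follows by applying it to $ax$.

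4. The first two assertions are immediate on products. For $Y=Q$ we have $\delta=m^*$, and (\ref{recover}) results from applying $\id\otimes\eps$ to $m^*h(x)=(\id\otimes h)\delta(x)$.
\end{proof}

\subsection*{\sc $Q$-locales}

\begin{definition}
A \emph{$Q$-locale} is a firm $Q$-module $X$ which is a locale and satisfies, for all $a,c\in Q$ and $x\in X$,
\begin{equation}\label{anchor}
(a1_Q\wedge c)x=a1_X\wedge cx\;.
\end{equation}
The category $Q$-$\Loc$ has as morphisms the maps of locales whose inverse images are $Q$-linear.
\end{definition}

Put $b=d_!(a)$; every element of $B$ has this form. Since $1_X=1_Q1_X$, (\ref{q2}) turns (\ref{anchor}) into $b\cdot(cx)=b\cdot1\wedge cx$. So for a firm module which is a locale, (\ref{anchor}) is equivalent to
\begin{equation}\label{stable}
b\cdot x=b\cdot 1\wedge x\qquad(b\in B,\ x\in X)\;.
\end{equation}
This says that $X$ is a $B$-locale in the sense of \cite{RR}: the $B$-action comes from the map $p:X\to G_0$ given by $p^*(b)=b\cdot1$.

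\begin{theorem}\label{thm:actions}
The categories $G$-$\Loc$ and $Q$-$\Loc$ are isomorphic.
\end{theorem}

\begin{proof}
By \ref{lem:frob} the module of a $G$-locale is a $Q$-locale. It determines $p$, by \ref{lem:firm}-1, and it determines $\act$, because $\act^*=\delta$.

Let $X$ be any $Q$-locale. By (\ref{stable}), $Q\otimes_BX$ is the frame of $G_1\times_{G_0}X$. The map $\delta$ preserves meets because it is a right adjoint, and joins by \ref{lem:firm}-2. So $\delta=\act^*$ for a map $\act:G_1\times_{G_0}X\to X$. The three assertions of \ref{lem:firm}-3 say that $p\circ\act=d\circ\pi_1$, that $\act$ is associative, and that $\act$ is unital. Since $\act_!=\alpha$, the module of this $G$-locale is the given one.

If $f:X\to Y$ is equivariant then the square $f\circ\act=\act\circ(\id\times f)$ is a pullback, and $f^*$ is $Q$-linear by the Beck--Chevalley condition. Conversely, if $f^*$ is $Q$-linear then \ref{lem:firm}-4 says that $f$ commutes with the projections and with the actions.
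\end{proof}

\begin{example}
It would not be enough to ask that the products generate $X$. Let $G$ be the additive group $\RR$, and let $X$ be the frame of regular open sets of $\RR$. For open sets $a$ and $x$ we have $a+\neg\neg x=a+x$, so $ax=\neg\neg(a+x)$ makes $X$ a $Q$-module. It is generated by products and it satisfies (\ref{anchor}). The bimorphism $\beta(a,x)=a+x\in Q$ satisfies $\beta(ac,x)=\beta(a,cx)$. But for $x=(0,1)$, $a=(-1,0)\cup(1,2)$ and $a'=(-1,2)$ we have $ax=a'x$ and $a+x\neq a'+x$. So $X$ is not firm, and it comes from no action.
\end{example}

\section{Hilbert modules}\label{sec:hilbert}

\subsection*{\sc Basic definitions and properties}

Following \cite{Paseka,RR,GSQS}, an \emph{inner product} on a $Q$-module $X$ is a bimorphism $\inner--:X\times X\to Q$ such that $\inner{ax}y=a\inner xy$ and $\inner xy^*=\inner yx$. A \emph{Hilbert basis} is a set $\Gamma\subset X$ such that
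\[
x=\V_{s\in\Gamma}\inner xss\qquad\text{for all }x\in X\;.
\]
A \emph{Hilbert section} is an element $s$ such that $\inner xss\le x$ for all $x$; the elements of a Hilbert basis are examples.

If $X$ is firm then \ref{lem:firm}-4 gives $\inner{b\cdot x}y=b\cdot\inner xy$, and therefore $\inner x{b\cdot y}=\inner xy\cdot b$. By (\ref{q2}) the formula
\[
[x,y]=\eps\inner xy
\]
then defines a $B$-valued inner product on the $B$-module $X$. For \'etale $G$ this is the local inner product of \cite{GSQS}.

\begin{definition}
An inner product on a firm module $X$ is \emph{supported} if $[x,x]\cdot x=x$ for all $x$. It is \emph{self-dual} if every $Q$-linear map $X\to Q$ equals $\inner-y$ for a unique $y\in X$.
\end{definition}

A self-dual inner product is in particular non-degenerate, so that $X$ is a Hilbert module. Below, projectivity refers to the surjections in the category of all $Q$-modules.

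\begin{lemma}\label{lem:swan}
Let $X$ be a $Q$-module with an inner product. Then $X$ has a Hilbert basis if and only if $X$ is firm and projective and the inner product is self-dual and supported.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a Hilbert basis. The maps $x\mapsto(\inner xs)_s$ and $(a_s)\mapsto\V a_ss$ exhibit $X$ as a retract of $Q^\Gamma$. This is a direct sum of copies of the firm module $Q$, so $X$ is firm. Given a surjection $h:Y\to Z$ and a homomorphism $f:X\to Z$, choose $y_s$ with $h(y_s)=f(s)$; then $x\mapsto\V_s\inner xsy_s$ lifts $f$. A $Q$-linear map $\varphi:X\to Q$ equals $\inner-y$ for $y=\V_s\varphi(s)^*s$, and $y$ is unique because it is determined by the elements $\inner ys$. Finally, for $s\in\Gamma$ and $a=\inner xs$ we have $aa^*=\inner{\inner xss}x\le\inner xx$. So $[x,x]\cdot\inner xs=\inner xs$ by (\ref{q4}), and hence $[x,x]\cdot x=x$.

For the converse let $Q^+$ be $Q$ with a unit freely adjoined. Choose a surjection onto $X$ from a free module $(Q^+)^I$, sending the generators to $e_j\in X$, and split it. Since $X$ is generated by products, the splitting takes values in $Q^I$. By self-duality there are thus elements $f_j\in X$ with
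\[
x=\V_j\inner x{f_j}e_j\qquad\text{for all }x\;.
\]
Then $\inner xy=\V_j\inner x{f_j}\inner{e_j}y=\bigl\langle x,\V_j\inner y{e_j}f_j\bigr\rangle$, and therefore also $y=\V_j\inner y{e_j}f_j$ for all $y$. Put $s_j=[f_j,f_j]\cdot e_j$ and $t_j=[e_j,e_j]\cdot f_j$. By (\ref{counit}) we have $s_j\le\inner{f_j}{f_j}e_j\le f_j$. As the inner product is supported, $s_j=[e_j,e_j]\cdot s_j\le t_j$. By symmetry $s_j=t_j$. Using the support condition again,
\[
\inner x{s_j}s_j=\inner x{t_j}s_j=\bigl(\inner x{f_j}\cdot[f_j,f_j]\bigr)\bigl([e_j,e_j]\cdot e_j\bigr)=\inner x{f_j}e_j\;.
\]
Hence the $s_j$ form a Hilbert basis.
\end{proof}

\subsection*{\sc Hilbert bases}

A Hilbert basis over $Q$ is usually too small to be one over $B$. In the \'etale case it is enlarged by translating along local bisections. In their place we use, for each basis element $s$, the opens $a$ with $a^*a\le\inner ss$. Geometrically these give the local sections of the quotient of $G_1$ by an open subgroupoid, as in Moerdijk's site for $BG$ \cite{Moerdijk}.

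\begin{lemma}\label{lem:sections}
Let $X$ be a $Q$-module with an inner product and a Hilbert basis $\Gamma$. Every element of $X$ is a join of Hilbert sections, and the Hilbert sections form a Hilbert basis of the $B$-module $X$ with respect to $[-,-]$.
\end{lemma}

\begin{proof}
By \ref{lem:swan}, $X$ is firm and the inner product is supported. For $s\in\Gamma$ and $c\in Q$ we obtain, using (\ref{q4}) and the distributivity of $Q$,
\[
cs=c([s,s]\cdot s)=(c\wedge 1\cdot[s,s])s=\V\{as\mid a\le c,\ a^*a\le\inner ss\}\;.
\]
Each of these elements $as$ is a Hilbert section, since
\[
\inner x{as}as=\inner xsa^*as\le\inner xs\inner sss\le\inner xss\le x\;.
\]
Every $x$ is a join of elements $cs$, so the first assertion holds. If $t$ is a Hilbert section then $[x,t]\cdot t\le\inner xtt\le x$ by (\ref{counit}). If moreover $t\le x$ then $t=[t,t]\cdot t\le[x,t]\cdot t$. Hence $x=\V_t[x,t]\cdot t$.
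\end{proof}

\subsection*{\sc \'Etale $Q$-locales}

A $B$-locale $X$ is \emph{\'etale} if its projection $p$ is a local homeomorphism. We then write $\spp=p_!$. The \emph{local sections} of $X$ are the elements $s$ such that $\spp(x)\cdot s=x$ for all $x\le s$, and they cover $X$. We shall use the following result.

\begin{theorem}[{\cite[\S3]{RR}}]\label{thm:RR}
Let $X$ be a $B$-module with a $B$-valued inner product $[-,-]$ and a Hilbert basis $\Gamma$. Then $X$ is an \'etale $B$-locale, $\spp(x)=[x,x]$, and $[x,y]\le[x,x]$. Each $t\in\Gamma$ is a local section, and $x=[x,t]\cdot t$ whenever $x\le t$.
\end{theorem}

A \emph{$G$-sheaf} is a $G$-locale whose projection is a local homeomorphism. Under \ref{thm:actions} the $G$-sheaves correspond to the $Q$-locales that are \'etale as $B$-locales, which we call \emph{\'etale $Q$-locales}.

\begin{theorem}\label{thm:main}
Let $G$ be any open localic groupoid, and let $Q=\opens(G)$. For a $Q$-module $X$ the following are equivalent:
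\begin{enumerate}
\item $X$ admits an inner product with a Hilbert basis;
\item $X$ is firm and projective, and it admits a self-dual supported inner product;
\item $X$ is an \'etale $Q$-locale; that is, it is the module of a unique $G$-sheaf.
\end{enumerate}
The inner product in 1 or 2 is unique. It satisfies $[x,y]=\spp(x\wedge y)$ and
\begin{equation}\label{formula}
\inner xy=\V_{az\le x}a\cdot\spp(z\wedge y)\;,
\end{equation}
and its Hilbert sections are the local sections of $X$.
\end{theorem}

\begin{proof}
Conditions 1 and 2 are equivalent, with the same inner products, by \ref{lem:swan}.

Assume 1. Then $X$ is firm, and it is an \'etale $B$-locale by \ref{lem:sections} and \ref{thm:RR}. In particular it is a locale satisfying (\ref{stable}), so 3 holds. Let $t$ be a Hilbert section. By \ref{thm:RR} it is a local section, and
\[
z\wedge t=[z\wedge t,t]\cdot t\le[z,t]\cdot t\le z\wedge t\;.
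\]
Hence $\spp(z\wedge t)=[z,t]\wedge[t,t]=[z,t]$. Taking joins of Hilbert sections, we get $[z,y]=\spp(z\wedge y)$ for all $y$. Now (\ref{formula}) is (\ref{recover}) for $h=\inner-y$, and uniqueness follows.

Assume 3. The projection $\pi_1:G_1\times_{G_0}X\to G_1$ is a pullback of $p$, so it is open, with $(\pi_1)_!(a\otimes z)=a\cdot\spp(z)$. Define
\[
\inner xy=(\pi_1)_!\bigl(\act^*(x)\wedge\pi_2^*(y)\bigr)\;.
\]
This is a bimorphism, and it is given by (\ref{formula}). The second formula of (\ref{frob}) yields
\[
\inner{cx}y=\V_{az\le x}(ca)\cdot\spp(z\wedge y)=c\inner xy\;.
\]
The involutive automorphism $\theta(g,z)=(g^{-1},gz)$ of $G_1\times_{G_0}X$ satisfies $\pi_1\theta=i\pi_1$, $\act\theta=\pi_2$ and $\pi_2\theta=\act$. Therefore
\[
\inner xy^*=(\pi_1)_!\,\theta^*\bigl(\act^*(x)\wedge\pi_2^*(y)\bigr)=\inner yx\;,
\]
and we have an inner product. For a local section $s$,
\[
\inner xss=\V_{az\le x}a\bigl(\spp(z\wedge s)\cdot s\bigr)=\V_{az\le x}a(z\wedge s)\;.
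\]
So $s$ is a Hilbert section. Since the local sections cover $X$, the join of these elements over all $s$ is $\V_{az\le x}az=x$. This proves 1.
\end{proof}

For a topological group acting continuously on a set, (\ref{formula}) reads $\inner xy=\{g\mid gy\cap x\neq\emptyset\}$.

\begin{example}
For $G_1=G_0$ we recover the theorem of \cite{RR}, together with a form of Swan's theorem: the sheaves on $B$ are the projective $B$-modules that have a self-dual supported inner product. None of the three requirements can be omitted, even for $B=\{0,1\}$, where the sheaves are the powersets. The three-element chain is projective. It has a self-dual inner product, obtained from its order-reversing involution, and also a supported one, with $\inner xy=1$ whenever $x,y\ne0$. On an atomless complete Boolean algebra, setting $\inner xy=1$ if and only if $x\wedge y\neq0$ gives an inner product with both properties.
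\end{example}

\begin{example}
The \'etale covers required in \cite{QR} need not exist. Let $G$ be the pair groupoid of the disjoint union of $\RR$ and a point $*$. Suppose that $J:\widehat G\to G$ is a surjective functor from an \'etale groupoid with the same objects. Then $J^*(\RR\times\{*\})$ contains a non-zero open bisection. This gives a homeomorphism between an open subset of $\RR$ and $\{*\}$, which is absurd.
\end{example}

\section{Adjointable maps}\label{sec:adjoint}

Let $Q$-$\hmb$ be the category of $Q$-modules that have an inner product with a Hilbert basis, with all the module homomorphisms as morphisms. As in \cite{RR,GSQS}, each morphism $h:X\to Y$ has a unique \emph{adjoint} $h^\dagger:Y\to X$ satisfying $\inner{h(x)}y=\inner x{h^\dagger(y)}$. It is the homomorphism $h^\dagger(y)=\V_s\inner y{h(s)}s$, with $s$ ranging over a Hilbert basis of $X$. One calls $h$ a \emph{map} if $h^\dagger h\ge\id$ and $hh^\dagger\le\id$. Let $BG$ be the full subcategory of $G$-$\Loc$ on the $G$-sheaves.

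\begin{theorem}\label{thm:topos}
The assignment $f\mapsto f_!$ is an isomorphism from $BG$ to the category of maps of $Q$-$\hmb$, and $(f_!)^\dagger=f^*$.
\end{theorem}

\begin{proof}
The objects correspond by \ref{thm:main}. A morphism $f:X\to Y$ of $BG$ is a local homeomorphism, and taking direct images in $f\circ\act=\act\circ(\id\times f)$ shows that $f_!$ is $Q$-linear. For fixed $y\in Y$, the $Q$-linear functions $\inner{f_!(-)}y$ and $\inner-{f^*(y)}$ agree after composition with $\eps$, because
\[
\spp(f_!(x)\wedge y)=\spp\bigl(f_!(x\wedge f^*(y))\bigr)=\spp(x\wedge f^*(y))\;.
\]
By (\ref{recover}) they are equal. So $(f_!)^\dagger=f^*$, and $f_!$ is a map.

Conversely, let $h$ be a map. Then $h^\dagger$ is $Q$-linear, and it preserves meets because it is right adjoint to $h$. By \ref{thm:actions} it equals $f^*$ for a unique equivariant $f$, and then $h=f_!$.
\end{proof}

A \emph{$Q$-set} is a self-adjoint idempotent matrix over $Q$, and the morphisms of $Q$-sets are the functional $Q$-valued relations. For every involutive quantale $Q$, the category of $Q$-sets is equivalent to the category of maps of $Q$-$\hmb$ \cite{GSQS}. Hence:

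\begin{corollary}
For every open localic groupoid $G$, the topos $BG$ is equivalent to the category of $\opens(G)$-sets.
\end{corollary}

\section{Invertible bimodules}\label{sec:morita}

\subsection*{\sc Bi-actions}

Let $H$ be a second open groupoid, with quantale $R$ and frame of objects $C$. We write $\eps$ also for $u^*:R\to C$. The results of \S\ref{sec:actions} hold for right modules as well. A \emph{bi-action} is a locale $X$ with a left $G$-action $(p,\act)$ and a right $H$-action $(q,\bct)$ such that $p(xh)=p(x)$, $q(gx)=q(x)$ and $(gx)h=g(xh)$. A $Q$-$R$-bimodule is \emph{firm} if it is firm on each side, and it is a \emph{bilocale} if it is both a left $Q$-locale and a right $R$-locale. The next two lemmas extend results that were known for \'etale and \'etale-covered groupoids \cite{Funct1,QR}.

\begin{lemma}\label{lem:bilocales}
The $G$-$H$-bi-actions correspond bijectively to the $Q$-$R$-bilocales.
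\end{lemma}

\begin{proof}
Taking direct images shows that a bi-action gives a bilocale. A bilocale $X$ has two actions, by \ref{thm:actions}. For $w\in R$ the map $x\mapsto xw$ is $Q$-linear, hence $B$-linear, and so
\[
\bct^*(b\cdot(xw))=\V_{w_1w_2\le w}b\cdot(xw_1)\otimes w_2=(p^*(b)\otimes1)\wedge\bct^*(xw)\;.
\]
With $x=1$ and $w=1$ this gives $p\circ\bct=p\circ\pi_1$. Similarly $q\circ\act=q\circ\pi_2$. Thus $(gx)h$ and $g(xh)$ define two open maps, which are equal because their direct images are.
\end{proof}

\begin{lemma}\label{lem:tensor}
Let $X$ be a right $H$-locale and $Y$ a left $H$-locale. Then $X\otimes_RY$ is the coequalizer in $\Loc$ of the two maps
\[
X\times_{H_0}H_1\times_{H_0}Y\rightrightarrows X\times_{H_0}Y
\]
given by the actions. The quotient map $\kappa$ is an open surjection, and $\kappa_!(x\otimes y)=x\otimes y$.
\end{lemma}

\begin{proof}
As in \ref{lem:frob}, $X\otimes_RY$ is a quotient of $Z=X\otimes_CY$. It is the coequalizer, in sup-lattices, of the direct images of the two maps. Passing to right adjoints identifies it with the equalizer $I\subset Z$ of their inverse images, which is the frame of the coequalizer in $\Loc$. The quotient homomorphism becomes the left adjoint of the inclusion $I\subset Z$.

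It remains to check Frobenius reciprocity. The two maps are isomorphic to the pair $(\pi_2,\act)$ for the action $h(x,y)=(xh^{-1},hy)$ of $H$ on $Z$, so $I=\{t\mid\act^*(t)=\pi_2^*(t)\}$. For $z\in Z$ we have $z\le1z$ by (\ref{counit}), and $1z\in I$ by (\ref{frob}). For $t\in I$ we have $1t=\act_!\act^*(t)=t$. So the left adjoint is $z\mapsto1z$, and for $t\in I$ we obtain $1(z\wedge t)=\act_!(\pi_2^*(z)\wedge\act^*(t))=1z\wedge t$.
\end{proof}

\subsection*{\sc Automatic distributivity}

A firm $Q$-$R$-bimodule $X$ is \emph{invertible} if there is a firm $R$-$Q$-bimodule $Y$ with bimodule isomorphisms $X\otimes_RY\cong Q$ and $Y\otimes_QX\cong R$. This is an equivalence in the bicategory of firm bimodules, and we can take it to be an adjoint equivalence. Writing the isomorphisms as products, we then have
\[
(xn)x'=x(nx')\qquad\text{and}\qquad(nx)n'=n(xn')
\]
for $x,x'\in X$ and $n,n'\in Y$. Every element of $Q$ is a join of products $xn$, and every element of $R$ is a join of products $nx$. The involutions play no part in this definition, and $X$ is only assumed to be a sup-lattice.

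\begin{lemma}\label{lem:frame}
Every invertible bimodule $X$ is a bilocale.
\end{lemma}

\begin{proof}
In a firm left $Q$-module, write $z\pl x$ if there is a \emph{witness} $v\in Q$ with $\eps(v)\cdot z=z$ and $vz\le x$. In a firm right $R$-module, write $z\pr x$ if there is a witness $w\in R$ with $z\cdot\eps(w)=z$ and $zw\le x$. By (\ref{counit}) each relation implies $z\le x$, and
\[
x=\V\{z\mid z\pl x\}\;,\qquad x=\V\{z\mid z\pr x\}\;.
\]
Indeed, if $vy\le x$ then $\eps(v)\cdot y\pl x$, and similarly on the right. By \ref{lem:firm}-4, multiplication on the right by an element of $Y$, $R$ or $C$ commutes with the action of $B$, and symmetrically on the left.

\medskip\noindent
\emph{Step 1: if $x\le b\cdot1$ then $b\cdot x=x$, and if $x\le1\cdot c$ then $x\cdot c=x$.}

Let $x\le b\cdot 1$, and let $z\pr x$ with witness $w$. Let $n\in Y$ and $t\in X$ satisfy $nt\le w$. In $Q$ we have $zn\le(b\cdot1)n\le b\cdot1_Q$, so $zn=b\cdot(zn)$, and hence $znt=b\cdot(znt)\le b\cdot x$. Taking the join over $n$ and $t$ gives $z\le zw\le b\cdot x$. So $x\le b\cdot x$. The second assertion is symmetric. It follows that (\ref{stable}) holds on both sides, and it remains to prove that $X$ is a frame.

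\medskip\noindent
\emph{Step 2: if $z\le\V_jy_j$ in $X$ then, for all $v\in Q$ and $w\in R$,}
\begin{equation}\label{approx}
\eps(v)\cdot z\le\V_j(z\wedge vy_j)\qquad\text{and}\qquad z\cdot\eps(w)\le\V_j(z\wedge y_jw)\;.
\end{equation}

Let $z'\pr z$ with witness $w'$. Then
\[
z'\cdot\eps(w)=z'\cdot\eps(w\wedge w')\le z'(w\wedge w')=\V_{nt\le w\wedge w'}(z'n)t\;.
\]
Since $Q$ is a frame, $z'n=\V_j(z'n\wedge y_jn)$. Moreover
\[
(z'n\wedge y_jn)t\le z'w'\wedge y_jw\le z\wedge y_jw\;.
\]
The join over $z'$ gives the second inequality. The first is symmetric, using that $R$ is a frame.

\medskip\noindent
\emph{Step 3.} Fix $x,e\in X$, and let $K$ be the set of pairs $(a,y)\in Q\times X$ such that
\[
x\wedge a'y'\le e\qquad\text{whenever }a'\pl a\text{ and }y'\pr y\;.
\]
This set is downwards closed. We claim that it is closed under joins in each variable, and that $(a\cdot b,y)\in K$ if and only if $(a,b\cdot y)\in K$.

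Suppose that $(a,y_j)\in K$ for all $j$. Let $a'\pl a$ with witness $v$, let $y'\pr\V_jy_j$, and put $z=x\wedge a'y'$. Then $z\le\V a'y''$, where $y''$ ranges over the elements with $y''\pr y_j$ for some $j$. Let $v_1v_1\le v$ and put $a''=\eps(v_1)\cdot(v_1a')$. Then $a''\pl a$ with witness $v_1$. Applying (\ref{approx}) with $v_1$, and then acting with $\eps(v_1)$ on both sides, we obtain
\[
\eps(v_1)\cdot z\le\V_{y''}(z\wedge a''y'')\le e\;.
\]
By (\ref{q5}) it follows that $\eps(v)\cdot z\le e$. But $z\le a'y'\le\eps(v)\cdot1$, so $z\le e$ by Step 1. Hence $(a,\V_jy_j)\in K$.

Suppose next that $(a_j,y)\in K$ for all $j$. Let $a'\pl\V_ja_j$, let $y'\pr y$ with witness $w$, and put $z=x\wedge a'y'$. Then $z\le\V a''y'$, where $a''\pl a_j$ for some $j$. If $w_1w_1\le w$ then $y''=(y'w_1)\cdot\eps(w_1)\pr y$, and (\ref{approx}) gives $z\cdot\eps(w_1)\le\V_{a''}(z\wedge a''y'')\le e$. As before, $z=z\cdot\eps(w)\le e$.

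For the last claim, let $a'\pl a$ and $y'\pr b\cdot y$. Then $y'=b\cdot y'$ by Step 1, so $a'y'=(a'\cdot b)y'$, where $a'\cdot b\pl a\cdot b$ and $y'\pr y$. Conversely, let $a'\pl a\cdot b$ and $y'\pr y$. Then $a'=a'\cdot b$, so $a'y'=a'(b\cdot y')$, where $a'\pl a$ and $b\cdot y'\pr b\cdot y$. Thus the two conditions involve the same products.

\medskip\noindent
\emph{Step 4.} By Step 3 there is a join-preserving map $\chi:Q\otimes_BX\to\{0,1\}$ such that $\chi(a\otimes y)=0$ if and only if $(a,y)\in K$. Given a family $(x_j)$ in $X$, take $e=\V_j(x\wedge x_j)$. If $ay\le x_j$ then $(a,y)\in K$, so $\chi\delta(x_j)=0$. Since $\delta$ preserves joins, $\chi\delta(\V_jx_j)=0$. Hence $K$ contains every pair with $ay\le\V_jx_j$. The element $z=x\wedge\V_jx_j$ is the join of the products $a'y'$ with $a'\pl a$, $y'\pr y$ and $ay\le z$. Each of these satisfies $a'y'=x\wedge a'y'\le e$. Therefore $z\le e$, and $X$ is a frame.
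\end{proof}

\subsection*{\sc Morita equivalence}

A bi-action $X$ is \emph{biprincipal} if $p$ and $q$ are open surjections and the maps
\begin{align*}
G_1\times_{G_0}X&\to X\times_{H_0}X\;,&(g,x)&\mapsto(gx,x)\;,\\
X\times_{H_0}H_1&\to X\times_{G_0}X\;,&(x,h)&\mapsto(x,xh)
\end{align*}
are isomorphisms. The groupoids are \emph{Morita equivalent} if such an $X$ exists. The next proof uses the familiar linking groupoid; compare the analogous statement for principal bibundles in \cite{Landsman}.

\begin{lemma}\label{lem:biprincipal}
The invertible $Q$-$R$-bimodules are exactly the bimodules of the biprincipal bi-actions.
\end{lemma}

\begin{proof}
Let $X$ be biprincipal, and let $Y$ be $X$ with the actions reversed by inversion. Define $\mu:X\times_{H_0}Y\to G_1$ by letting $\mu(x,y)$ be the unique $g$ with $x=gy$. This map is isomorphic to a pullback of $p$, so it is an open surjection. By the principality of the $H$-action, its kernel pair is the pair of maps in \ref{lem:tensor}. Hence $\mu_!$ induces an isomorphism $X\otimes_RY\cong Q$, which is one of bimodules because $\mu$ is equivariant on both sides. In the same way $Y\otimes_QX\cong R$.

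Now let $X$ be invertible, with inverse $Y$. Both are bi-actions, by \ref{lem:frame} and \ref{lem:bilocales}. By \ref{lem:tensor} the two products are the direct images of open surjections
\[
\mu:X\times_{H_0}Y\to G_1\;,\qquad\nu:Y\times_{G_0}X\to H_1\;.
\]
Since $p(xh)=p(x)$, the element $p^*(b)\otimes1$ lies in the image of $\mu^*$, and $\mu_!(p^*(b)\otimes1)=b\cdot1_Q=d^*(b)$. Therefore $d\circ\mu=p\circ\pi_1$. The analogous equations for $r\circ\mu$, $d\circ\nu$ and $r\circ\nu$ hold for the same reason.

Consider the graph with objects $G_0\amalg H_0$ and arrows $G_1\amalg X\amalg Y\amalg H_1$. The two groupoid multiplications, the four actions, $\mu$ and $\nu$ define a composition on it. Each instance of associativity is an equation between open maps whose direct images agree on pure tensors. So we have a category in $\Loc$.

We show that the arrows in $X$ are invertible. Pull back $\nu$ along $u\circ q$ and $\mu$ along $u\circ p$, and take the product of the results over $X$. This gives an open surjection $t:T\to X$ and maps $y,y':T\to Y$ such that $ty$ and $y't$ are defined. These are $T$-points of $G_1$ and $H_1$ respectively, so they are invertible. Then $y(ty)^{-1}$ is a right inverse of $t$, and $(y't)^{-1}y'$ is a left inverse. Since inverses are unique, $t^{-1}:T\to Y$ coequalizes the kernel pair of $t$. It therefore descends to an inversion map $X\to Y$, $x\mapsto x^{-1}$.

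The two maps in the definition of biprincipality now have the inverses $(x',x)\mapsto(x'x^{-1},x)$ and $(x,x')\mapsto(x,x^{-1}x')$. The projection $\pi_1:X\times_{H_0}Y\to X$ is split by $x\mapsto(x,x^{-1})$, and $p\circ\pi_1=d\circ\mu$ is an open surjection. Hence so is $p$, with $p_!=(d\circ\mu)_!\,\pi_1^*$. The same argument with $\nu$ applies to $q$.
\end{proof}

\begin{theorem}\label{thm:morita}
For open localic groupoids $G$ and $H$ the following are equivalent:
\begin{enumerate}
\item $G$ and $H$ are Morita equivalent;
\item there is an invertible $\opens(G)$-$\opens(H)$-bimodule;
\item the categories of firm $\opens(G)$-modules and firm $\opens(H)$-modules are equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions 1 and 2 are equivalent by \ref{lem:biprincipal}, and 2 implies 3 by tensoring. The remaining implication is the usual Eilenberg--Watts argument (for Morita theory of quantales see also \cite{Mes}).

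Let $F$ be an equivalence from firm $R$-modules to firm $Q$-modules. Binary joins of homomorphisms are determined by the biproducts, so $F$ is an order isomorphism on each hom-set. Thus $X=F(R)$ is a $Q$-$R$-bimodule, with $xw=F(\rho_w)(x)$, where $\rho_w$ denotes right multiplication by $w$. For firm $R$-modules $V$ and $W$ we have, using $V\cong R\otimes_RV$,
\begin{align*}
\Hom_Q(FV,FW)&\cong\Hom_R(V,W)\cong\Hom_R(V,\Hom_R(R,W))\\
&\cong\Hom_R(V,\Hom_Q(X,FW))\cong\Hom_Q(X\otimes_RV,FW)\;.
\end{align*}
The $Q$-module $X\otimes_RV$ is firm because $X$ is firm on the left. By the Yoneda lemma, the natural map $X\otimes_RV\to FV$ given by $x\otimes v\mapsto F(\rho_v)(x)$ is an isomorphism. The case $V=R$ shows that $X$ is also firm on the right. In the same way a quasi-inverse $F'$ gives a firm bimodule $Y=F'(Q)$. By naturality, $X\otimes_RY\cong FF'(Q)\cong Q$ and $Y\otimes_QX\cong R$ as bimodules.
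\end{proof}

\end{document}
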